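\documentclass{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\En{\mathcal{E}}
\newcommand\cS{\mathcal{S}}
\newcommand\gain{\mathsf{gain}}
\newcommand\ov{\mathsf{ov}}
\newcommand\eps{\varepsilon}
\newcommand\one{\mathbf{1}}
\newcommand\sprod[2]{\langle #1 , #2 \rangle}
\newcommand\exampleEnd{\hfill$\Diamond$}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem*{Ex1}{Example 1}
\newtheorem*{Ex2}{Example 2}

\title[Modular tensions and the Kuramoto model]{Modular tensions, stable
equilibria, and the Kuramoto model on random cubic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Kuramoto model, global synchronization, random cubic graphs, modular
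tensions, slices of the cube}


\begin{document}

\begin{abstract}
    A graph is globally synchronizing if the constant states are the only local
    minima of its Kuramoto energy $\sum_{uv}(1-\cos(\theta_u-\theta_v))$. Random
    regular graphs of large degree have this property, and the same has been
    conjectured for random cubic graphs. We disprove the conjecture. With
    probability tending to one, a random cubic graph has exponentially many
    linearly stable equilibria, and these can be taken to have arbitrarily small
    order parameter. The proof uses the description of modular tensions by
    slices of a cube due to Breuer and Sanyal. We solve a convex problem for each
    slice and show that a descent from slice to slice comes to a halt far away
    from synchrony.
\end{abstract}

\maketitle

\section{Introduction}

The Kuramoto model \cite{Kur75} is the standard model for the synchronization of
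coupled oscillators. In its homogeneous form every vertex $v$ of a graph
$G=(V,E)$ carries a phase $\theta_v \in \R/2\pi\Z$, and the phases follow the
gradient flow of the energy
\[
    \En(\theta) = \sum_{uv \in E} \bigl(1-\cos(\theta_v-\theta_u)\bigr).
\]
The graph is \emph{globally synchronizing} if every local minimum of $\En$ is
constant. Long cycles are not, since the phases can wind around the circle
\cite{WSG06}. In 2012 Taylor \cite{Tay12} showed that all sufficiently dense
graphs are, and Ling, Xu, and Bandeira \cite{LXB19} took up the question for
random graphs.

For sparse graphs the main positive result is due to Abdalla, Bandeira,
Kassabov, Souza, Strogatz, and Townsend \cite{ABKSST}. They proved that good
enough expanders are globally synchronizing, among them almost all regular
graphs of any fixed degree at least $600$. McRae \cite{McR25} later lowered the
required degree considerably. It has been conjectured that degree three already
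suffices, that is, that a uniformly random cubic graph is globally synchronizing
with probability tending to one; see \cite{ABKSST} and the problem collection
\cite{BKMR25}. Computations of DeVille and Ermentrout \cite{DE16} on small cubic
graphs point the other way. To the best of our knowledge the question has
remained open. A large random cubic graph has no symmetries and no bottlenecks,
and these are what the usual constructions of stable states rely on.

In this paper we show that the conjecture is false. Almost every cubic graph has
exponentially many stable equilibria. The precise statement is in
Section~\ref{sec:Equilibria}. Our starting point is an idea of Breuer and Sanyal
\cite{BS12}, who wrote the congruences defining modular flows and tensions as
equations with an integer right-hand side. This splits the solutions among
parallel slices of a cube. They apply Ehrhart theory to each slice, whereas we
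apply convex optimization. In the literature on oscillators the same integer
labels are called winding numbers, and it is known that each label carries at
most one equilibrium with acute angles \cite{DCJ16,MTW17,JHSB22}. Our task is to
find labels that do carry one.

In Section~\ref{sec:Slices} we show that a slice without such an equilibrium has
a neighbor whose energy is lower by a fixed amount. This is where degree three
is essential. In Section~\ref{sec:Tensions} we use random $\Z_\ell$-tensions to
produce states that are far from synchrony and can hardly be improved by local
changes. In Section~\ref{sec:Halting} we prove that there is too little energy
available near such a state to pay for a long descent through the slices. Two
appendices contain a computation with test functions and the facts about random
cubic graphs that we need.

\section{Stable equilibria and slices of the cube}
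\label{sec:Equilibria}

Let $G=(V,E)$ be a connected simple graph on $n$ vertices with an arbitrary
orientation. For $x \in \R^E$ we put $x_{vu} = -x_{uv}$, so edges may be
reoriented freely. For a function $p$ on $V$ let $(\nabla p)_{uv} = p_v-p_u$.
The transpose of $\nabla$ is the incidence matrix $A$, and $J \in \R^E$ is a
\emph{flow} if $AJ=0$, that is, if $\sprod{J}{\nabla p}=0$ for all $p \in \R^V$.
Functions of a real variable are applied to vectors coordinatewise, and
$\|\cdot\|$ is the Euclidean norm.

A \emph{state} is a point $\theta \in (\R/2\pi\Z)^V$. A \emph{rotation} adds the
same constant to all phases. The gradient of $\En$ at $\theta$ is
$A\sin(\nabla\theta)$.

\begin{dfn}
    A state $\theta$ is a \emph{cohesive equilibrium} if $\sin(\nabla\theta)$ is
    a flow and $\cos(\theta_v-\theta_u)>0$ for every edge $uv$. The
    \emph{overlap} of two states is
    \[
        \ov(\theta,\zeta) = \frac1n \Bigl| \sum_{v \in V}
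        e^{i(\theta_v-\zeta_v)} \Bigr|,
    \]
    and $\ov(\theta,0)$ is the \emph{order parameter} of $\theta$.
\end{dfn}

At a cohesive equilibrium the Hessian of $\En$ is a Laplacian of $G$ with
positive edge weights. Up to rotation such a state is therefore a nondegenerate
local minimum, and it attracts an open set of initial states. The constant
states are exactly those with order parameter $1$.

By a \emph{random cubic graph} we mean a uniformly chosen simple $3$-regular
graph on $n$ labelled vertices, with $n$ even. An event holds \emph{with high
probability} if its probability tends to $1$ as $n \to \infty$.

\begin{thm}\label{thm:Main}
    For every $\rho>0$ there is a $c>0$ such that, with high probability, a
    random cubic graph on $n$ vertices has at least $e^{cn}$ cohesive equilibria
    of order parameter at most $\rho$, no two of which differ by a rotation. In
    particular, with high probability it is not globally synchronizing.
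\end{thm}

For comparison, here are two familiar families.

\begin{Ex1}
    On the cycle with vertex set $\Z_n$, the \emph{twisted state}
    $\theta_v = 2\pi d v/n$ is a cohesive equilibrium for every integer $d$ with
    $|d|<n/4$. Its order parameter is $0$ unless $d=0$. \exampleEnd
\end{Ex1}

\begin{Ex2}
    A prism consists of two cycles of equal length whose corresponding vertices
    are joined. It is cubic, and the same twisted state on both cycles gives a
    cohesive equilibrium. A long prism can be cut into two nearly equal parts by
    removing four edges, so it is very unlike a random cubic graph. \exampleEnd
\end{Ex2}

The differences $\nabla\theta$ of a state form a tension with values in
$\R/2\pi\Z$, and they determine the state up to rotation. We describe these
tensions as in \cite[Sect.~4]{BS12}. Fix a spanning tree $T$ and let
$C \in \{0,\pm1\}^{T^c \times E}$ be the matrix whose rows are its signed
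fundamental cycles. The matrix $C$ is totally unimodular, its kernel is
$\nabla\R^V$, and every signed cycle of $G$ is an integer combination of its
rows. A vector $x \in \R^E$ is congruent modulo $2\pi$ to some $\nabla\theta$ if
and only if it lies in one of the parallel affine spaces
\[
    L(d) = \{ x \in \R^E : Cx = 2\pi d \}, \qquad d \in \Z^{T^c}.
\]
We call the representative of $\nabla\theta$ in $(-\pi,\pi]^E$ the \emph{angle
vector} of $\theta$ and the corresponding $d$ its \emph{label}. So the states, up
to rotation, are the points of the disjoint slices $L(d) \cap (-\pi,\pi]^E$ of a
cube.

Once the label is fixed there is no further need for a periodic energy, and we
replace it by a convex one. Let
\[
    h(t) = \begin{cases}
        1-\cos t & \text{for } |t| \le \pi/2,\\
        1+|t|-\pi/2 & \text{for } |t| \ge \pi/2.
    \end{cases}
\]
This function is even, convex, and continuously differentiable. Both $h$ and
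$h'$ are $1$-Lipschitz, and
\begin{equation}\label{eqn:h}
    h(t) \ge 1-\cos t, \qquad h(t) \ge |t|-1, \qquad h(\pi)<3.
\end{equation}
Put
\[
    H(x) = \sum_{e \in E} h(x_e) \qquad\text{and}\qquad
    W(d) = \min_{x \in L(d)} H(x).
\]
The minimum is attained by \eqref{eqn:h}, and $x \in L(d)$ is a minimizer if and
only if $h'(x)$ is a flow. We call the label $d$ \emph{stable} if some minimizer
lies in the open cube $(-\pi/2,\pi/2)^E$. The following is the uniqueness
statement from the introduction (cf.~\cite{JHSB22}).

\begin{prop}\label{prop:Labels}
    Taking labels is a bijection between the cohesive equilibria, up to
    rotation, and the stable labels. For a stable label the minimizer is unique
    and is the angle vector of the equilibrium.
\end{prop}
\begin{proof}
    On the open cube $(-\pi/2,\pi/2)^E$ we have $h'(x)=\sin x$. So a point of
    $L(d)$ in this cube is a minimizer if and only if it is the angle vector of
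    a cohesive equilibrium. The convex function $H$ is strictly convex near such
    a point, so there is no second minimizer.
\end{proof}

\begin{Ex1}[continued]
    With the cyclic orientation, $L(d) = \{x : \sum_e x_e = 2\pi d\}$ for
    $d \in \Z$. By convexity the constant vector $x_e = 2\pi d/n$ is a
    minimizer. Hence $W(d)=n\,h(2\pi d/n)$, and $d$ is stable exactly when
    $|d|<n/4$. \exampleEnd
\end{Ex1}

Counting slices shows that exponential growth is the right order in
Theorem~\ref{thm:Main}.

\begin{cor}\label{cor:Upper}
    Up to rotation, the number of cohesive equilibria of $G$ is at most the
    number of spanning trees. For a cubic graph this is at most $3^n$.
\end{cor}
\begin{proof}
    Stable labels are lattice points in the interior of the zonotope
    $C[-\frac12,\frac12]^E$. This zonotope is tiled by parallelepipeds, one for
    each column basis of $C$ \cite{She74}. The bases are unimodular and are the
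    complements of the spanning trees. After translation by a small generic
    vector all stable labels lie in the interiors of tiles, and by unimodularity
    no two lie in the same tile. Finally, a rooted spanning tree is determined
    by the parent of each vertex.
\end{proof}

\section{Passing from slice to slice}
\label{sec:Slices}

Randomness of the graph enters only through the following three properties.

\begin{dfn}\label{dfn:Typical}
    Let $K \ge 200$ be an integer and let $\beta>0$. A simple cubic graph on
    $n \ge 200/\beta$ vertices is \emph{$(K,\beta)$-typical} if
    \begin{enumerate}
        \item[(T1)] $\|\nabla f\|^2 \ge \frac16 \|f-\bar f\|^2$ for all
            $f : V \to \mathbb{C}$, where $\bar f$ is the mean of $f$;
        \item[(T2)] every set $S$ of at most $\beta n$ vertices spans at most
            $(1+1/K)|S|$ edges;
        \item[(T3)] there are at most $\sqrt n$ triangles.
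    \end{enumerate}
\end{dfn}

Note that (T1) implies that the graph is connected. The next statement is
standard, and a proof is in Appendix~\ref{sec:Random}.

\begin{prop}\label{prop:Random}
    For every $K \ge 200$ there is a $\beta>0$ such that a random cubic graph is
    $(K,\beta)$-typical with high probability.
\end{prop}

Let $\one_e \in \Z^E$ be the unit vector of the edge $e$. We call the labels
$d \pm C\one_e$ the \emph{neighbors} of $d$. This is the change of label that
occurs when the angle of $e$ passes through $\pm\pi$ and the state leaves its
slice through a facet of the cube. As $h$ is $1$-Lipschitz, neighbors $d,d'$
satisfy
\begin{equation}\label{eqn:Lipschitz}
    |W(d)-W(d')| \le 2\pi.
\end{equation}

\begin{thm}\label{thm:Descent}
    In a $(K,\beta)$-typical graph, every label $d$ that is not stable has a
    neighbor $d'$ with $W(d') \le W(d)-\frac1{20}$.
\end{thm}

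To prove this we push one large angle through $\pi$ and spread the disturbance
over the surrounding edges like an electrical potential. The cost is governed by
the effective conductance between the ends of the edge in the rest of the graph.
This is a finite-size version of the effective resistance criterion for
Laplacians with a negative edge weight \cite{ZB14}. The potentials are supplied
by the following lemma, which is proved in Appendix~\ref{sec:Test}.

\begin{lem}\label{lem:Test}
    Let $e$ be an edge of a $(K,\beta)$-typical graph. There are a connected set
    $S_e$ of at most $192$ vertices, containing both ends of $e$, and a function
    $\psi \in \R^V$ vanishing outside $S_e$ such that $(\nabla\psi)_e=1$ and
    \[
        \kappa_e := \sum_{f \ne e} (\nabla\psi)_f^2 \le
        \begin{cases}
            0.62 & \text{if $e$ lies in no triangle},\\
            0.76 & \text{otherwise}.
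        \end{cases}
    \]
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:Descent}]
    Let $x$ minimize $H$ on $L(d)$ and let $J=h'(x)$. Choose $e=uv$ with
    $m=|x_e|$ maximal and orient it so that $x_e=m$. Since $d$ is not stable,
    $m \ge \pi/2$ and $J_e=1$. With $\psi$ from Lemma~\ref{lem:Test} and
    $t \in \R$, the point
    \[
        x' = x - 2\pi\one_e + t\,\nabla\psi
    \]
    lies in $L(d')$ for the neighbor $d'=d-C\one_e$. Since $J$ is a flow,
    $\sum_{f \ne e} J_f(\nabla\psi)_f = -1$. Since $h'$ is $1$-Lipschitz, it
    follows that
    \begin{equation}\label{eqn:Flip}
        W(d')-W(d) \le H(x')-H(x) \le
        h(m-2\pi+t)-h(m) - t + \tfrac12\kappa_e t^2.
    \end{equation}

    If $e$ lies in no triangle, take $t=\pi$. Then $|m-2\pi+t| \le m$, so
    \eqref{eqn:Flip} is at most $-\pi+0.31\pi^2 < -0.08$.

    Now let $uvw$ be a triangle. One unit of flow enters $v$ along $e$, and no
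    edge carries more than one unit. Hence $J_{vw} \ge 0$, and in the same way
    $J_{wu} \ge 0$. Thus $x_{uv}+x_{vw}+x_{wu}$ is positive. It is a multiple of
    $2\pi$, so $m \ge 2\pi/3$ by the choice of $e$. Take $t=2\pi/3$. Again
    $|m-2\pi+t| \le m$, and \eqref{eqn:Flip} is at most $-t+0.38\,t^2<-0.4$.
\end{proof}

\begin{Ex1}[continued]
    On a cycle, a descent from a large label lowers $d$ by one at a time. It
    stops as soon as $d<n/4$, which for large $n$ is long before it reaches the
    synchronized label $0$. \exampleEnd
\end{Ex1}

In a typical graph every descent ends at a stable label as well, but so far
nothing prevents this label from being $0$. We need a good place to start.

\section{Modular tensions and relaxed states}
\label{sec:Tensions}

For a state $\theta$ and $S \subseteq V$, let $\gain_\theta(S) \ge 0$ be the
largest amount by which $\En(\theta)$ can be lowered by changing only the phases
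in $S$. Let $\cS_K$ be the family of nonempty connected vertex sets of size at
most $K$.

\begin{dfn}
    A state $\theta$ is \emph{$(K,\eps)$-relaxed} if
    $\sum_{S \in \cS_K} \gain_\theta(S) \le \eps n$.
\end{dfn}

\begin{thm}\label{thm:Relaxed}
    For all $K$ and $\eps,\rho>0$ there are $c>0$ and $n_0$ with the following
    property. Given a cubic graph on $n \ge n_0$ vertices and a set $\mathcal Z$
    of at most $2e^{cn}$ states, there is a $(K,\eps)$-relaxed state $\theta$
    with $\ov(\theta,\zeta)<\rho$ for all $\zeta \in \mathcal Z$.
\end{thm}

The proof applies a bounded number of rounds of local improvement to a random
state. Such a procedure cannot break the rotational symmetry, because distant
vertices remain independent. This principle is familiar from local constructions
of bisections in random regular graphs (see, e.g., \cite{Lyo17}). To keep all
choices finite we work with $\Z_\ell$-tensions.

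\begin{proof}
    We may assume that $\eps \le 1$. The number of sets in $\cS_K$ containing a
    given vertex is bounded in terms of $K$. Hence $\cS_K$ can be partitioned
    greedily into $Q=Q(K)$ classes, each consisting of pairwise disjoint and
    nonadjacent sets. In particular $|\cS_K| \le Qn$. Fix an integer
    $\ell \ge 6\pi KQ/\eps$ and let $\Gamma \cong \Z_\ell$ be the subgroup of
    order $\ell$ in $\R/2\pi\Z$.

    To \emph{improve} a state $\theta \in \Gamma^V$ on $S \in \cS_K$ means to
    add the increment $\varphi \in \Gamma^S$ that minimizes
    $\En(\theta+\varphi)$, with ties broken by a fixed order on $\Gamma^S$. The
    increment depends only on the values of the tension $\nabla\theta$ on the
    edges meeting $S$. Rounding one phase to $\Gamma$ changes the energy by at
    most $3\pi/\ell$, so the improvement lowers the energy by at least
    $\gain_\theta(S)-3\pi K/\ell$. A \emph{sweep} improves the state on all sets
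    of one class. These improvements do not interact.

    If $\theta$ is not $(K,\eps)$-relaxed, the decreases offered by the $Q$
    sweeps add up to more than $\eps n - 3\pi KQn/\ell \ge \eps n/2$. So some
    sweep lowers the energy by more than $\eps n/(2Q)$. As $0 \le \En \le 3n$,
    every $\omega \in \Gamma^V$ is turned into a relaxed state by some sequence
    of at most $R=\lceil 6Q/\eps \rceil$ sweeps. The sequence depends on
    $\omega$, but there are at most $(Q+1)^R$ possibilities.

    Fix one such sequence and let $F : \Gamma^V \to \Gamma^V$ be the resulting
    map. Let $\omega \in \Gamma^V$ be uniformly random. Since $F$ commutes with
    rotations by $\Gamma$, each phase $F(\omega)_v$ is uniform in $\Gamma$. For
    a fixed state $\zeta$ the sum
    \[
        X = \sum_{v \in V} e^{i(F(\omega)_v-\zeta_v)}
    \]
    therefore has mean zero. The phase $F(\omega)_v$ depends only on the phases
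    of $\omega$ within distance $KR$ of $v$. So changing one coordinate of
    $\omega$ changes at most $M=3 \cdot 2^{KR}$ terms, and it changes $X$ by at
    most $2M$.

    By McDiarmid's inequality \cite{McD89}, a real function of $n$ independent
    variables that changes by at most $b$ with each variable deviates from its
    mean by $t$ or more with probability at most $2\exp(-2t^2/(nb^2))$. Applied
    to the real and imaginary parts of $X$, this gives
    \[
        \Pr\bigl(|X| \ge \rho n\bigr) \le 4e^{-2cn}
        \qquad\text{for } c = \frac{\rho^2}{16M^2}.
    \]
    For large $n$ we have $(Q+1)^R \cdot 2e^{cn} \cdot 4e^{-2cn}<1$. Hence some
    $\omega$ satisfies $\ov(F(\omega),\zeta)<\rho$ for all sequences of at most
    $R$ sweeps and all $\zeta \in \mathcal Z$. For one of these sequences
    $F(\omega)$ is relaxed.
\end{proof}

A relaxed state resembles a cohesive equilibrium in most places. Call an edge
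\emph{long} for a state with angle vector $x$ if $|x_e|>1.55$. Note that $1.55$
is slightly less than $\pi/2$.

\begin{lem}\label{lem:Almost}
    Let $\theta$ be a $(K,\eps)$-relaxed state of a $(K,\beta)$-typical graph
    and let $r$ be the gradient of $\En$ at $\theta$. Then
    $\|r\|_1 \le \sqrt{6\eps}\,n$, and at most
    $3 \cdot 10^9\eps n+3\sqrt n$ edges are long.
\end{lem}
\begin{proof}
    The second derivative of $\En$ in a single phase is at most $3$. Moving
    $\theta_v$ by $-r_v/3$ thus shows that $\gain_\theta(\{v\}) \ge r_v^2/6$.
    Hence $\|r\|^2 \le 6\eps n$, and the first claim follows by the
    Cauchy--Schwarz inequality.

    Let $e$ be a long edge that lies in no triangle. Orient it so that its angle
    is $\pi-y$ with $0 \le y<1.592$, and take $S_e$ and $\psi$ from
    Lemma~\ref{lem:Test}. Taylor's formula on the edges $f \ne e$ gives
    \[
        \En(\theta+t\psi)-\En(\theta) \le t\sprod{r}{\psi} + g(t),
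    \]
    where
    \[
        g(t) = \cos(t-y)-\cos y-t\sin y+0.31\,t^2.
    \]
    If $y \ge \frac12$, take $t=2y$. Then $g(t)=-2y(\sin y-0.62\,y)$. The
    concave function $\sin y-0.62\,y$ exceeds $0.01$ at $y=\frac12$ and at
    $y=1.592$, so $g(t) \le -0.01$. If $y<\frac12$, take $t=\frac12$. Here
    $g(0)=g'(0)=0$ and $g'' \le 0.62-\cos\frac12<-0.25$ on $[0,\frac12]$, so
    again $g(t) \le -0.01$. In both cases $0<t \le 3.2$.

    If $|\sprod{r}{\psi}| \le 10^{-3}$, this shows that
    $\gain_\theta(S_e) \ge 0.006$. Otherwise we use
    $\|\nabla\psi\|^2 \le 2$, which gives
    $\En(\theta+t\psi)-\En(\theta) \le t\sprod{r}{\psi}+t^2$ for all $t$ and
    hence $\gain_\theta(S_e) \ge \sprod{r}{\psi}^2/4$. Either way
    $\gain_\theta(S_e) \ge 10^{-7}$.

    A set of at most $192$ vertices equals $S_e$ for at most $288$ edges $e$. So
    at most $288 \cdot 10^7 \eps n$ long edges lie in no triangle. By (T3) at
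    most $3\sqrt n$ edges lie in triangles.
\end{proof}

\section{From relaxed states to equilibria}
\label{sec:Halting}

It remains to remove the few defects of a relaxed state. Removing one defect can
create others, and we have to show that this chain reaction dies out. We fix the
absolute constants
\[
    \sigma = 10^{-14}, \qquad s_0 = \sigma^{1/\sigma^2}, \qquad
    K = \frac{18}{\sigma s_0^2}.
\]
No attempt has been made to optimize them.

\begin{thm}\label{thm:Nearby}
    Let $\beta>0$ and $0<\alpha \le \beta s_0^2$. There are $\eps>0$ and $n_0$
    such that the following holds in every $(K,\beta)$-typical graph on
    $n \ge n_0$ vertices. For every $(K,\eps)$-relaxed state $\theta$ there is a
    $\varphi \in \R^V$ with $\|\varphi\|^2 \le \alpha n$ such that
    $\theta+\varphi$ is a cohesive equilibrium.
\end{thm}

Until this is proved, $\alpha$ and $\beta$ are fixed, $G$ is
$(K,\beta)$-typical, and $\theta$ is a $(K,\eps)$-relaxed state with angle vector
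$x^0$, label $d_0$, and gradient $r=A\sin x^0$. We write $o(n)$ for a quantity
whose ratio to $n$ tends to zero as $\eps \to 0$ and $n \to \infty$, uniformly
in $G$, $\theta$, and all other choices. By Lemma~\ref{lem:Almost}, both
$\|r\|_1$ and the number of long edges are $o(n)$.

The first step uses that small sets in $G$ are nearly forests and so fall apart
easily. Janson and Thomason \cite{JT08} used the same observation to dismantle
sparse random graphs.

\begin{lem}\label{lem:Cut}
    Every set $S$ of at most $\beta n$ vertices has a subset $Y$ with
    $|Y| \le 3|S|/K$ such that all components of $G[S \setminus Y]$ have at most
    $K$ vertices.
\end{lem}
\begin{proof}
    Consider a component of $G[S]$ with $m>K$ vertices. By (T2), at most
    $m/K+1 \le 2m/K$ of its edges lie outside a spanning tree. Deleting one end
    of each of them leaves a forest. Root its trees. As long as possible, delete
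    a lowest vertex with at least $K$ proper descendants and set these
    descendants aside. They form components with at most $K$ vertices each, and
    this happens at most $m/K$ times.
\end{proof}

The next lemma says that little energy can be gained near $\theta$. What matters
is that the bound is a small multiple of the \emph{squared} distance.

\begin{lem}\label{lem:NoEnergy}
    If $\varphi \in \R^V$ and $\|\varphi\|^2 \le \alpha n$, then
    $\En(\theta+\varphi) \ge \En(\theta)-13\sigma\alpha n-o(n)$.
\end{lem}
\begin{proof}
    Write $D(\varphi)=\En(\theta+\varphi)-\En(\theta)$. The intervals
    $(\sigma^{j+1},\sigma^j]$ for $j=1,\dots,\sigma^{-2}$ are disjoint. So there
    is an $s$ with $s_0 \le s \le \sigma$ such that
    \[
        \sum_{v \,:\, \sigma s<|\varphi_v| \le s} \varphi_v^2
        \le \sigma^2\alpha n.
    \]
    Split $\varphi=\varphi^1+\varphi^2+\varphi^3$, where the three parts collect
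    the entries with absolute value in $(s,\infty)$, in $(\sigma s,s]$, and in
    $[0,\sigma s]$, respectively.

    We first separate $\varphi^1$ from the rest. For all real $t,a,b$ we have
    \[
        |\cos(t+a+b)-\cos(t+a)-\cos(t+b)+\cos t| \le |a||b|.
    \]
    In a cubic graph $\|\nabla f\|^2 \le 6\|f\|^2$ and
    $\|\nabla f\|_1 \le 3\|f\|_1$. Also $\|\varphi^1\|_1 \le \alpha n/s$.
    Therefore
    \begin{align*}
        |D(\varphi)-D(\varphi^1)-D(\varphi^2+\varphi^3)|
        &\le \|\nabla\varphi^1\|\,\|\nabla\varphi^2\|
            + \|\nabla\varphi^1\|_1\|\nabla\varphi^3\|_\infty\\
        &\le 6\sigma\alpha n + \frac{3\alpha n}{s} \cdot 2\sigma s
        = 12\sigma\alpha n.
    \end{align*}

    The perturbation $\varphi^2+\varphi^3$ changes each angle by at most
    $2\sigma$. An angle of absolute value at most $1.55$ thus stays in
    $[-\pi/2,\pi/2]$, where $1-\cos$ is convex. On a long edge the linear
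    approximation errs by less than $1$. Hence
    \[
        D(\varphi^2+\varphi^3) \ge \sprod{r}{\varphi^2+\varphi^3}-o(n)
        \ge -\sigma\|r\|_1-o(n) = -o(n).
    \]

    The support $S$ of $\varphi^1$ has at most $\alpha n/s_0^2 \le \beta n$
    elements. Take $Y$ from Lemma~\ref{lem:Cut}. Setting $\varphi^1$ to zero on
    $Y$ changes the energy by at most
    $6|Y| \le 18\alpha n/(Ks_0^2)=\sigma\alpha n$. What remains is supported on
    pairwise disjoint and nonadjacent sets from $\cS_K$. Their effects on the
    energy add up, and together they lower it by at most $\eps n$ because
    $\theta$ is relaxed. So $D(\varphi^1) \ge -\sigma\alpha n-\eps n$. The three
    estimates give the claim.
\end{proof}

We also need to know that $\theta$ is nearly optimal for its own label.

\begin{lem}\label{lem:OwnSlice}
    We have $H(x^0)=\En(\theta)+o(n)$ and $W(d_0)=H(x^0)-o(n)$.
\end{lem}
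\begin{proof}
    The vectors $h(x^0)$ and $1-\cos x^0$ have bounded entries and differ only
    on long edges, which proves the first claim. The same is true of $h'(x^0)$
    and $\sin x^0$, so $r'=Ah'(x^0)$ satisfies $\|r'\|_1=o(n)$.

    Let $x^0+\nabla p$ minimize $H$ on $L(d_0)$, where $p \in \R^V$ has median
    $0$. We have $W(d_0) \le H(x^0) \le \frac92 n$. By \eqref{eqn:h}, both $x^0$
    and $x^0+\nabla p$ have $1$-norm at most $6n$, so $\|\nabla p\|_1 \le 12n$.
    Applying (T1) to indicator functions shows that at least $|S|/12$ edges
    leave any set $S$ with $|S| \le n/2$. Integrating over the level sets
    $\{p>t\}$ and $\{p<-t\}$ for $t>0$ yields
    $\|p\|_1 \le 12\|\nabla p\|_1 \le 144n$.

    For $t>0$ let $p^t$ be $p$ truncated to the range $[-t,t]$. Then
    $\nabla p^t$ and $\nabla p$ differ on at most $432n/t$ edges. On such an
    edge $(\nabla p^t)_e$ lies between $0$ and $(\nabla p)_e$, so convexity
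    gives
    \[
        h\bigl(x^0_e+(\nabla p^t)_e\bigr)
        \le \max\bigl\{h(x^0_e),\,h\bigl(x^0_e+(\nabla p)_e\bigr)\bigr\}
        \le h\bigl(x^0_e+(\nabla p)_e\bigr)+3.
    \]
    Using convexity once more, we get
    \[
        W(d_0)+\frac{1296\,n}{t} \ge H(x^0+\nabla p^t)
        \ge H(x^0)+\sprod{r'}{p^t} \ge H(x^0)-t\|r'\|_1.
    \]
    Optimizing over $t$ shows that
    $0 \le H(x^0)-W(d_0) \le 72\sqrt{n\|r'\|_1}=o(n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Nearby}]
    Let $N=\lfloor 10^{-11}\alpha n \rfloor$. Starting from $d_0$, apply
    Theorem~\ref{thm:Descent} repeatedly to obtain labels $d_0,d_1,\dots,d_j$.
    Stop as soon as $d_j$ is stable or $j=N$. Let $x$ minimize $H$ on $L(d_j)$.
    By Theorem~\ref{thm:Descent}, inequality \eqref{eqn:Lipschitz}, and
    Lemma~\ref{lem:OwnSlice},
    \begin{equation}\label{eqn:Drop}
        \frac{j}{20} \le H(x^0)-H(x) \le 2\pi j+o(n).
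    \end{equation}
    Since consecutive labels are neighbors, we can write
    \[
        x-x^0 = 2\pi k+\nabla p \qquad\text{with } k \in \Z^E,\
        \|k\|_1 \le j,\ p \in \R^V.
    \]

    We first show that the state has not moved far. For real $a,b$ put
    \[
        B(a,b) = h(a)-h(b)-h'(b)(a-b) = \int_b^a (a-t)\,h''(t)\,dt \ge 0.
    \]
    The vector $J=h'(x)$ is a flow with entries in $[-1,1]$, so
    $\sprod{J}{x-x^0}=2\pi\sprod{J}{k} \le 2\pi j$. Together with
    \eqref{eqn:Drop} this gives
    \begin{equation}\label{eqn:Bregman}
        \sum_{e \in E} B(x^0_e,x_e) = H(x^0)-H(x)+\sprod{J}{x-x^0}
        \le 4\pi j+o(n).
    \end{equation}
    Suppose that $|a| \le 1.55$ and let $u=\min\{|a-b|,0.01\}$. Within distance
    $0.01$ of $a$ we have $h'' \ge \cos 1.56>0.01$, so $B(a,b) \ge u^2/200$. On
    the other hand $|e^{i(b-a)}-1| \le \min\{|a-b|,2\} \le 200u$. Hence
    \[
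        |e^{i(b-a)}-1|^2 \le 10^7\,B(a,b).
    \]
    Define $f_v=e^{ip_v}$, so that $|(\nabla f)_e|=|e^{i(x_e-x^0_e)}-1|$. The
    last inequality applies with $a=x^0_e$ and $b=x_e$ on every edge that is not
    long, and each long edge contributes at most $4$ to $\|\nabla f\|^2$. By
    (T1) and \eqref{eqn:Bregman},
    \[
        \|f-\bar f\|^2 \le 6\|\nabla f\|^2 \le 24\pi \cdot 10^7 j+o(n).
    \]
    Let $z$ be a point of the unit circle nearest to the mean $\bar f$. Then
    $|f_v-z| \le 2|f_v-\bar f|$ for all $v$. Choose $\varphi_v \in [-\pi,\pi]$
    with $e^{i\varphi_v}=f_v/z$. Then
    $|\varphi_v| \le \frac\pi2|f_v-z| \le \pi|f_v-\bar f|$, and so
    \[
        \|\varphi\|^2 \le 24\pi^3 \cdot 10^7 j+o(n) \le 10^{10}N+o(n)
        \le \alpha n,
    \]
    provided that $\eps$ is small and $n$ is large. By construction
    $\nabla(\theta+\varphi) \equiv x$ modulo $2\pi$.

    Now we compare energies. By \eqref{eqn:h}, \eqref{eqn:Drop}, and
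    Lemma~\ref{lem:OwnSlice},
    \[
        \En(\theta+\varphi) \le H(x) \le \En(\theta)-\frac{j}{20}+o(n).
    \]
    Lemma~\ref{lem:NoEnergy} then forces
    \[
        j \le 260\,\sigma\alpha n+o(n) = 2.6 \cdot 10^{-12}\alpha n+o(n).
    \]
    For small $\eps$ and large $n$ this is less than $N$. So the descent stopped
    because $d_j$ is stable. By Proposition~\ref{prop:Labels}, the state
    $\theta+\varphi$ is a cohesive equilibrium.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
    We may assume that $\rho<1$. Take $\beta$ from
    Proposition~\ref{prop:Random} for our constant $K$ and put
    $\alpha=\min\{\beta s_0^2,\rho^2/4\}$. Take $\eps$ from
    Theorem~\ref{thm:Nearby}, and then take $c$ from Theorem~\ref{thm:Relaxed}
    for $K$, $\eps$, and $\rho/2$. It suffices to prove the claim for every
    sufficiently large $(K,\beta)$-typical graph.

    Suppose that, up to rotation, such a graph has fewer than $e^{cn}$ cohesive
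    equilibria of order parameter at most $\rho$. Let $\mathcal Z$ consist of
    the zero state and one representative of each of them.
    Theorem~\ref{thm:Relaxed} gives a $(K,\eps)$-relaxed state $\theta$ with
    $\ov(\theta,\zeta)<\rho/2$ for all $\zeta \in \mathcal Z$.
    Theorem~\ref{thm:Nearby} gives a cohesive equilibrium $\theta+\varphi$ with
    $\|\varphi\|_1 \le \sqrt n\,\|\varphi\| \le \rho n/2$. Hence
    \[
        \ov(\theta+\varphi,\zeta) \le \ov(\theta,\zeta)+\frac{\|\varphi\|_1}{n}
        < \rho \qquad\text{for all } \zeta \in \mathcal Z.
    \]
    Taking $\zeta=0$ shows that $\theta+\varphi$ has order parameter less than
    $\rho$. So it is a rotation of some $\zeta \in \mathcal Z$, and its overlap
    with this $\zeta$ is $1$. This is a contradiction.
\end{proof}

We close with the scope of the result. The proof applies to every large
$(K,\beta)$-typical graph, random or not. By (T1) the equilibria it produces
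have energy at least $(1-\rho^2)n/12$. Their basins of attraction have positive
measure, but we make no claim about how likely a uniformly random initial state
is to lie in one of them.

The argument is specific to degree three. In the infinite regular tree of degree
$q$, the infimum of $\kappa_e$ over finitely supported $\psi$ is $(q-2)/2$, while
the proof of Theorem~\ref{thm:Descent} needs $\kappa_e<2/\pi$. We do not know
whether random $4$-regular graphs are globally synchronizing.

\appendix

\section{Construction of the Test Functions}
\label{sec:Test}

\begin{proof}[Proof of Lemma~\ref{lem:Test}]
    Let $e=uv$. In all cases we put $\psi_v=\frac12$ and $\psi_u=-\frac12$.

    Suppose first that $e$ lies on no cycle of length at most $6$. Then $u$ and
    $v$ have distance at least $6$ in $G \setminus e$. Give $\psi$ the values
    $\frac7{14},\frac3{14},\frac1{14}$ on the vertices at distance $0,1,2$ from
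    $v$ in $G \setminus e$. Use the negatives of these values around $u$, and
    $0$ elsewhere. The support $S_e$ is connected and has at most $14$ vertices,
    and no edge other than $e$ joins its positive and negative parts. On each
    side at most $2$, $4$, and $8$ edges run between consecutive distance
    classes. Hence
    \[
        \kappa_e \le 2 \cdot
        \frac{2 \cdot 4^2+4 \cdot 2^2+8 \cdot 1^2}{14^2} = \frac47 < 0.62.
    \]

    Now suppose that $e$ lies on a cycle $Z$ of length at most $6$. Let $S_e$ be
    the set of vertices within distance $5$ of $Z$. It is connected and has at
    most $6(1+1+2+4+8+16)=192$ elements. Since $K$ and $\beta n$ are at least
    $200$, condition (T2) shows that $S_e$ spans at most $|S_e|$ edges. So $Z$
    is the only cycle of $G[S_e]$. Each vertex $w$ of $Z$ is therefore the root
    of a pendant tree with $1,2,4,8,16$ vertices at depths $1,\dots,5$.

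    Given $\psi_w$, assign the value $\psi_w(2^{5-j}-1)/31$ to the vertices at
    depth $j$ in this tree. The value at depth $5$ is zero, and we put $\psi=0$
    outside $S_e$. The tree contributes
    \[
        \frac{16^2+2 \cdot 8^2+4 \cdot 4^2+8 \cdot 2^2+16 \cdot 1^2}{31^2}\,
        \psi_w^2 = \frac{16}{31}\,\psi_w^2
    \]
    to $\kappa_e$. It remains to choose $\psi$ on $Z$.

    If $Z$ is a triangle, give its third vertex the value $0$. Then
    $\kappa_e=\frac12+\frac{16}{31} \cdot \frac12<0.76$.

    Otherwise give the value $\frac17$ to the second neighbor of $v$ on $Z$, the
    value $-\frac17$ to the second neighbor of $u$, and $0$ to any remaining
    vertices of $Z$. The edges of $Z \setminus e$ contribute at most
    $2(\frac5{14})^2+(\frac27)^2=\frac{33}{98}$, and
    $\sum_{w \in Z}\psi_w^2=\frac{53}{98}$. Thus
    \[
        \kappa_e \le \frac{33}{98}+\frac{16}{31} \cdot \frac{53}{98} < 0.62.
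        \qedhere
    \]
\end{proof}

\section{Random Cubic Graphs are Typical}
\label{sec:Random}

\begin{proof}[Proof of Proposition~\ref{prop:Random}]
    By Friedman's theorem \cite{Fri08}, for every $\delta>0$ the second largest
    adjacency eigenvalue of a random cubic graph is at most $2\sqrt2+\delta$
    with high probability. Since $3-2\sqrt2>\frac16$, this gives (T1).

    For the other two properties we use the configuration model \cite{Bol80}, a
    uniformly random perfect matching on $3n$ half-edges, three at each vertex.
    The resulting multigraph is simple with probability bounded away from zero,
    and conditioned on this it is a random cubic graph. So it suffices to prove
    (T2) and (T3) in this model. The expected number of triangles is bounded,
    and (T3) follows from Markov's inequality.

    Let $S$ be a set of $s \le n/2$ vertices and reveal the partners of its
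    half-edges one at a time. After $j$ pairs have been revealed, the next
    partner belongs to $S$ with conditional probability at most
    $(3s-j-1)/(3n-2j-1) \le s/n$. There are at most $3s$ steps. Hence $S$ spans
    more than $(1+1/K)s$ edges with probability at most
    $2^{3s}(s/n)^{(1+1/K)s}$. As $\binom ns \le (en/s)^s$, the probability that
    (T2) fails is at most
    \[
        \sum_{1 \le s \le \beta n} \Bigl( 8e\,(s/n)^{1/K} \Bigr)^s.
    \]
    Take $\beta=(16e)^{-K}$. Then the term with index $s$ is at most $2^{-s}$,
    and for fixed $s$ it tends to zero as $n \to \infty$. So the sum tends to
    zero.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABKSST}
P.~Abdalla, A.~S. Bandeira, M.~Kassabov, V.~Souza, S.~H. Strogatz, and
A.~Townsend, \emph{Expander graphs are globally synchronizing},
arXiv:2210.12788.

\bibitem{BKMR25}
A.~S. Bandeira, A.~Kireeva, A.~Maillard, and A.~R\"odder,
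\emph{Randomstrasse101: Open problems of 2024}, arXiv preprint, 2025.

\bibitem{Bol80}
B.~Bollob\'as, \emph{A probabilistic proof of an asymptotic formula for the
number of labelled regular graphs}, European J. Combin., 1 (1980),
pp.~311--316.

\bibitem{BS12}
F.~Breuer and R.~Sanyal, \emph{Ehrhart theory, modular flow reciprocity, and the
Tutte polynomial}, Math. Z., 270 (2012), pp.~1--18; arXiv:0907.0845.

\bibitem{DCJ16}
R.~Delabays, T.~Coletta, and P.~Jacquod, \emph{Multistability of phase-locking
and topological winding numbers in locally coupled Kuramoto models on
single-loop networks}, J. Math. Phys., 57 (2016), 032701.

\bibitem{DE16}
L.~DeVille and B.~Ermentrout, \emph{Phase-locked patterns of the Kuramoto model
on 3-regular graphs}, Chaos, 26 (2016), 094820.

\bibitem{Fri08}
J.~Friedman, \emph{A proof of Alon's second eigenvalue conjecture and related
problems}, Mem. Amer. Math. Soc., 195 (2008), no.~910.

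\bibitem{JHSB22}
S.~Jafarpour, E.~Y. Huang, K.~D. Smith, and F.~Bullo, \emph{Flow and elastic
networks on the $n$-torus: geometry, analysis, and computation}, SIAM Rev., 64
(2022), pp.~59--104.

\bibitem{JT08}
S.~Janson and A.~Thomason, \emph{Dismantling sparse random graphs}, Combin.
Probab. Comput., 17 (2008), pp.~259--264.

\bibitem{Kur75}
Y.~Kuramoto, \emph{Self-entrainment of a population of coupled non-linear
oscillators}, in International Symposium on Mathematical Problems in Theoretical
Physics, Lecture Notes in Phys. 39, Springer, 1975, pp.~420--422.

\bibitem{LXB19}
S.~Ling, R.~Xu, and A.~S. Bandeira, \emph{On the landscape of synchronization
networks: a perspective from nonconvex optimization}, SIAM J. Optim., 29 (2019),
pp.~1879--1907.

\bibitem{Lyo17}
R.~Lyons, \emph{Factors of IID on trees}, Combin. Probab. Comput., 26 (2017),
pp.~285--300.

\bibitem{MTW17}
D.~Manik, M.~Timme, and D.~Witthaut, \emph{Cycle flows and multistability in
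oscillatory networks}, Chaos, 27 (2017), 083123.

\bibitem{McD89}
C.~McDiarmid, \emph{On the method of bounded differences}, in Surveys in
Combinatorics, 1989, London Math. Soc. Lecture Note Ser. 141, Cambridge
University Press, 1989, pp.~148--188.

\bibitem{McR25}
A.~D. McRae, \emph{Benign landscapes for synchronization on spheres via
normalized Laplacian matrices}, arXiv preprint, 2025.

\bibitem{She74}
G.~C. Shephard, \emph{Combinatorial properties of associated zonotopes}, Canad.
J. Math., 26 (1974), pp.~302--321.

\bibitem{Tay12}
R.~Taylor, \emph{There is no non-zero stable fixed point for dense networks in
the homogeneous Kuramoto model}, J. Phys. A, 45 (2012), 055102.

\bibitem{WSG06}
D.~A. Wiley, S.~H. Strogatz, and M.~Girvan, \emph{The size of the sync basin},
Chaos, 16 (2006), 015103.

\bibitem{ZB14}
D.~Zelazo and M.~B\"urger, \emph{On the definiteness of the weighted Laplacian
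and its connection to effective resistance}, in Proceedings of the 53rd IEEE
Conference on Decision and Control, 2014, pp.~2895--2900.

\end{thebibliography}

\end{document}
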